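\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hd}{\dim_{\rm H}}
\newcommand{\ud}{\overline{\dim}_{\rm M}}

\begin{document}

\title[Uniform dimension drop with overlaps]{Uniform dimension drop for intersections of self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{self-similar sets, overlaps, fractal intersections, Minkowski dimension, entropy}

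\begin{abstract}
Let $E\subset\R$ be a self-similar set with $0<\hd E<1$ whose contraction ratios are, up to sign, integer powers of one number. No separation condition is assumed. We prove that there are $\delta>0$ and a discrete subgroup $G$ of $\R^*$ such that $\ud(f(E)\cap E)\le\hd E-\delta$ for every $C^1$-diffeomorphism $f$ whose derivative avoids $G$ on $E\cap f^{-1}(E)$, while every slope in $G$ occurs in a $C^1$-intersection of full dimension. This removes the open set condition from a theorem of Jiang, Li, Li and Wu, and makes their dimension drop uniform. For all other self-similar sets on the line, every positive slope occurs in a $C^1$-intersection of full dimension. So neither of the two remaining hypotheses can be weakened.
\end{abstract}

\maketitle

\section{Introduction}

When can a smooth image $f(E)$ of a self-similar set $E\subset\R$ meet $E$ in a set of full, or nearly full, dimension? One expects this to require an arithmetic relation between $f'$ and the contraction ratios of $E$. In this paper we determine exactly which self-similar sets on the line behave in this way, and we show that for these sets the loss of dimension is uniform in $f$.

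We begin with the terminology. An \emph{iterated function system} (IFS) is a finite family $\Phi=\{\phi_i(x)=r_ix+a_i\}$ with $0<|r_i|<1$. Its \emph{self-similar set} is the non-empty compact set $E$ with $E=\bigcup_i\phi_i(E)$. We always assume that $E$ is not a singleton, so that $s:=\hd E>0$. The upper Minkowski dimension $\ud E$ also equals $s$, whatever the overlaps \cite{Falconer}. The empty set is given dimension $0$. Let $\Gamma$ be the subgroup of $\R^*=\R\setminus\{0\}$ generated by the $r_i$. We call $\Phi$ \emph{lattice} if $\Gamma$ is discrete, that is, if $\log|r_i|/\log|r_j|\in\Q$ for all $i,j$. This includes the \emph{homogeneous} case, in which the $r_i$ are all equal. The \emph{open set condition} (OSC) asks for a non-empty bounded open set whose images under the $\phi_i$ are disjoint subsets of it.

Suppose for the moment that $\Phi$ is homogeneous with ratio $\rho\in(0,1)$, that the OSC holds, and that $s<1$. Feng and Wang \cite{FW} proved that $\gamma E+\alpha\subset E$, $\gamma\ne0$, forces $\log|\gamma|/\log\rho\in\Q$. Combining this with the blow-up method of Feng, Huang and Rao \cite{FHR}, Jiang, Li, Li and Wu \cite[Theorem 1.1]{JLLW} showed that for a $C^1$-diffeomorphism $f$ of $\R$,
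\begin{equation}\label{eqJLLW}
\frac{\log|f'(x)|}{\log\rho}\notin\Q\ \text{ for all }x\in E\cap f^{-1}(E)
\quad\Longrightarrow\quad \ud(f(E)\cap E)<s .
\end{equation}
The size of their drop depends on $f$. Their proof also relies on separation, since it needs every small piece of $E$ to be covered by boundedly many copies of $E$ of comparable size. When the weak separation condition fails, $E$ has Assouad dimension $1$ \cite{FHOR}, and no such covering exists.

Our main result allows arbitrary overlaps, exact ones included.

\begin{thm}\label{thmMain}
Let $E\subset\R$ be generated by a lattice IFS, and assume $\hd E<1$. There exist $\delta>0$ and a subgroup $G$ of $\R^*$, containing $\Gamma$ with finite index, such that the following hold.
\begin{enumerate}
\item[{\rm(i)}] If $f$ is a $C^1$-diffeomorphism of $\R$ and $f'(x)\notin G$ for every $x\in E\cap f^{-1}(E)$, then
\[\ud(f(E)\cap E)\le\hd E-\delta.\]
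\item[{\rm(ii)}] For every $\gamma\in G$ there is a $C^1$-diffeomorphism $f$ of $\R$ with $f'=\gamma$ on $E$ and $\hd(f(E)\cap E)=\hd E$.
\end{enumerate}
\end{thm}

In the homogeneous case $G\subset\{\pm\rho^{k/q}:k\in\Z\}$ for some $q\in\N$, so Theorem~\ref{thmMain} contains \eqref{eqJLLW}. It says more even under the OSC: the dense set of excluded slopes is replaced by a discrete set, which is the smallest possible one, and a single $\delta$ serves for all $f$. It also frees the theorem of Feng and Wang from the OSC.

\begin{cor}\label{corMain}
Let $E$, $G$ and $\delta$ be as in Theorem~\ref{thmMain}. Then
\[\ud((\gamma E+\alpha)\cap E)\le\hd E-\delta\qquad\text{for all }\gamma\in\R^*\setminus G,\ \alpha\in\R.\]
If a $C^1$-diffeomorphism $f$ maps $E$ into $E$, then $f'(x)\in G$ for every $x\in E$.
\end{cor}

Our second result shows that Theorem~\ref{thmMain} covers every self-similar set on the line for which a statement of this kind holds.

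\begin{thm}\label{thmSharp}
Suppose that $\Phi$ is not lattice, or that $\hd E=1$. Then for every $\gamma>0$ there is a $C^1$-diffeomorphism $f$ of $\R$ with $f'=\gamma$ on $E$ and $\hd(f(E)\cap E)=\hd E$.
\end{thm}

Both theorems are statements about one function of the slope. Let $\gamma\in\R^*$ and $\zeta,r>0$. A set $\Pi\subset E\times E$ is a \emph{$(\gamma,\zeta,r)$-matching} if any two distinct points $(x,y),(x',y')\in\Pi$ satisfy
\[|x-x'|\ge r\qquad\text{and}\qquad\Big|\frac{y-y'}{x-x'}-\gamma\Big|\le\zeta.\]
Write $\cM(\gamma,\zeta,r)$ for the largest cardinality of such a set, and put
\[\kappa(\gamma)=\lim_{\zeta\to0}\limsup_{r\to0}\frac{\log\cM(\gamma,\zeta,r)}{-\log r}.\]
This is the best possible dimension bound at slope $\gamma$.

\begin{thm}\label{thmKappa}
Let $E\subset\R$ be any self-similar set. If $f$ is a $C^1$-diffeomorphism of $\R$ with $f(E)\cap E\neq\emptyset$, then $\ud(f(E)\cap E)\le\kappa(f'(x))$ for some $x\in E\cap f^{-1}(E)$. For every $\gamma\in\R^*$ there is a $C^1$-diffeomorphism $f$ with $f'=\gamma$ on $E$ and $\hd(f(E)\cap E)=\kappa(\gamma)$.
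\end{thm}

\begin{rem}
(i) The proof of Theorem~\ref{thmMain} uses the recent solution of the exact overlaps conjecture \cite{KK,OpenAI} once, in Lemma~\ref{lemGrowth}. For algebraic ratios the earlier theorem of Rapaport \cite{Rapaport} suffices there, and under the OSC the classical dimension formula does.

(ii) Our proof gives no explicit value of $\delta$. The maps constructed for Theorem~\ref{thmSharp} are in general not affine, and we make no claim about affine maps in the non-lattice case.
\end{rem}

We mention some related work. Elekes, Keleti and M\'ath\'e \cite{EKM} studied the measure of the intersection of two copies of a strongly separated set. For two sets with independent ratios, sharp intersection bounds are due to Shmerkin \cite{Shmerkin} and Wu \cite{Wu}; see \cite{AHW,SU} for the non-homogeneous case. Affine intersections of a missing-digit set with itself are treated in \cite[Corollary 6.4]{Shmerkin} and \cite{JX} for irrational slopes, and in \cite{JLLW}, with an explicit drop depending on the slope, for a class of rational slopes. The flexibility of $C^1$ maps behind Theorem~\ref{thmSharp} was used by Moreira \cite{Moreira} for the opposite purpose of separating Cantor sets.

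Here is an outline of the proof of Theorem~\ref{thmMain}. We first show that any two distributions of nearly maximal entropy on the level $n$ approximation of $E$ can be coupled so that their difference has entropy $o(n)$ (Proposition~\ref{propCoupling}). This takes the place of separation. Next, if $\kappa(\gamma)$ is close to $s$, then multiplication by $\gamma$ preserves such distributions, up to an error of small entropy (Lemma~\ref{lemLocal}). This property can be iterated, which makes $G=\{\kappa=s\}$ a group. Finally, if it held for a slope $\alpha\neq1$ close to $1$, then polynomials in $\alpha$ that vanish to high order at $1$ would produce more entropy than a sumset can hold (Lemma~\ref{lemIsolated}).

Section~\ref{S2} contains the proofs of Theorems~\ref{thmSharp} and~\ref{thmKappa}. Section~\ref{S3} prepares the lattice case, and Section~\ref{S4} constructs the coupling. Theorem~\ref{thmMain} and Corollary~\ref{corMain} are proved in Section~\ref{S5}.

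\section{The optimal bound: proofs of Theorems~\ref{thmSharp} and~\ref{thmKappa}}\label{S2}

In this section $\Phi$ is arbitrary. For a word $u=i_1\ldots i_n$, write $\phi_u=\phi_{i_1}\circ\cdots\circ\phi_{i_n}$ and $r_u=r_{i_1}\cdots r_{i_n}$.

Suppose that $\Pi\subset E\times E$ lies in a strip $|y-\gamma x-t|\le r$, and that its points have first coordinates at least $r$ apart. Keeping every $\lceil2/\zeta\rceil$-th point from left to right, we see that
\begin{equation}\label{eqThin}
\cM(\gamma,\zeta,r)\ge\tfrac13\zeta\,\#\Pi\qquad(0<\zeta\le1).
\end{equation}

\begin{lem}\label{lemKappa}
The function $\kappa$ is upper semicontinuous, $\kappa(g\gamma)=\kappa(\gamma)$ for $g\in\Gamma$, and $2s-1\le\kappa(\gamma)\le s=\kappa(1)$.
\end{lem}

\begin{proof}
A $(\gamma',\zeta,r)$-matching is a $(\gamma,\zeta+|\gamma-\gamma'|,r)$-matching, which gives the semicontinuity. The map $\phi_u\times\phi_v$ sends a $(\gamma,\zeta,r)$-matching to a $(\gamma r_v/r_u,\zeta|r_v/r_u|,|r_u|r)$-matching. Every element of $\Gamma$ has the form $r_v/r_u$, so $\kappa$ is $\Gamma$-invariant. From $\ud E=s$ we get $\kappa\le s=\kappa(1)$. Finally, let $X\subset E$ be $r$-separated. One of $O(1/r)$ strips of the above form contains at least $cr(\#X)^2$ points of $X\times X$, with $c>0$ independent of $r$, and each first coordinate occurs at most three times. Now \eqref{eqThin} gives $\kappa(\gamma)\ge2s-1$.
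\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmKappa}]
Put $F=E\cap f^{-1}(E)$ and let $x\in F$. If $I$ is a small enough open interval around $x$, then by the mean value theorem the graph of $f$ over any $r$-separated subset of $F\cap I$ is an $(f'(x),\zeta,r)$-matching. Hence
\begin{equation}\label{eqLocalBound}
\inf_{I\ni x}\ud(F\cap I)\le\kappa(f'(x)).
\end{equation}
By compactness and the finite stability of $\ud$, the left side equals $\ud F=\ud(f(E)\cap E)$ for some $x\in F$. This proves the first assertion.

For the second, it is enough to find $f$ with $f'=\gamma$ on $E$ and $\hd(f(E)\cap E)\ge\kappa(\gamma)$. We may assume $\kappa(\gamma)>0$. If $E$ has positive Lebesgue measure, then so has $(\gamma E+\alpha)\cap E$ for some $\alpha$, by Fubini's theorem. So assume that $E$ is null.

Let $r_*=\min_i|r_i|$ and $\Gamma_0=\{g\in\Gamma:r_*\le|g|\le1/r_*\}$. For each small $\zeta>0$ there is $t=t(\zeta)\in(0,\zeta^{1/\zeta}]$ such that
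\begin{equation}\label{eqNet}
\cM(g\gamma,\zeta,t)\ge t^{-\kappa(\gamma)+\zeta}\qquad\text{for all }g\in\Gamma_0.
\end{equation}
Indeed, choose finitely many numbers $\gamma r_v/r_u$ that are $\zeta/2$-dense in $\gamma\Gamma_0$. Then apply the corresponding maps $\phi_u\times\phi_v$ to one $(\gamma,\zeta',r)$-matching with at least $r^{-\kappa(\gamma)+\zeta/2}$ points, where $\zeta'$ and $r$ are sufficiently small.

Take $\zeta_1\ge\zeta_2\ge\cdots$, with $\zeta_1$ small, tending to $0$ so slowly that $t_k=t(\zeta_k)$ satisfies $\log t_{k+1}=o(\log(t_1\cdots t_k))$. Put
\[n_k=\lceil t_k^{-\kappa(\gamma)+\zeta_k}\rceil,\qquad\Delta_k=\prod_{i\le k}\zeta_it_i.\]
A rectangle of level $k$ is a set $\phi_u(E)\times\phi_v(E)$ with $|r_u|,|r_v|\in(r_*\Delta_k,\Delta_k]$. We build a tree of rectangles with root $E\times E$. Given a rectangle of level $k$, take by \eqref{eqNet} a $(\gamma r_u/r_v,\zeta_{k+1},t_{k+1})$-matching with $n_{k+1}$ points. Its image under $\phi_u\times\phi_v$ is a $(\gamma,\zeta_{k+1}/r_*,r_*\Delta_{k+1}/\zeta_{k+1})$-matching. Around each image point choose a subrectangle of level $k+1$. These children have diameter $O(\Delta_{k+1})$. So points of two different children have first coordinates at least $\Delta_{k+1}$ apart, and the line through them has slope $\gamma+O(\zeta_{k+1})$.

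The limit set of the tree is therefore the graph of a function $f_0:F_0\to E$ on a compact set $F_0\subset E$. The difference quotients of $f_0$ lie within $|\gamma|/4$ of $\gamma$, and tend to $\gamma$ uniformly as the two points approach each other. An interval shorter than $\Delta_k$ meets the projection of at most one chosen rectangle of level $k$. By the mass distribution principle,
\[\hd F_0\ge\liminf_{k\to\infty}\frac{\log(n_1\cdots n_k)}{-\log\Delta_{k+1}}=\kappa(\gamma).\]

It remains to extend $f_0$. Since $E$ is closed and null, for each bounded gap $(a,b)$ of $F_0$ there is a continuous $\chi:[a,b]\to[0,2]$ of mean $1$ that vanishes on $E\cap[a,b]$. Define
\[\varphi=\gamma+\Big(\frac{f_0(b)-f_0(a)}{b-a}-\gamma\Big)\chi\quad\text{on }(a,b),\]
and $\varphi=\gamma$ outside these gaps. The coefficient of $\chi$ tends to $0$ with $b-a$, so $\varphi$ is continuous. Also $|\varphi-\gamma|\le|\gamma|/2$, and $\varphi=\gamma$ on $E$. Let $f$ be the primitive of $\varphi$ that agrees with $f_0$ at $\min F_0$. It is a $C^1$-diffeomorphism. The Lipschitz functions $f$ and $f_0$ have the same increment across every gap of the null set $F_0$, so they agree on $F_0$. Thus $f(F_0)\subset f(E)\cap E$.
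\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
If $\Phi$ is not lattice, then $\Gamma\cap(0,\infty)$ is dense in $(0,\infty)$, and Lemma~\ref{lemKappa} gives $\kappa=s$ on $(0,\infty)$. If $s=1$, the same lemma gives $\kappa=1$. Now apply Theorem~\ref{thmKappa}.
\end{proof}

\section{Dimension drop in the lattice case: Preliminary lemmas}\label{S3}

The aims of this section are to code $E$ by power series in one number $\rho$, and to show that few translates of $E$ can overlap heavily (Lemmas~\ref{lemEnergy} and~\ref{lemTranslate}).

By a \emph{system} we mean a number $\rho\in(0,1)$ together with a finite directed multigraph that has a base vertex and a real label $d(e)$ on each edge $e$. We require the graph to be primitive: for some $\ell_0$, any two vertices are joined by paths of every length $\ge\ell_0$. Let $D$ be the set of labels and $\lambda=\log(1/\rho)$. For a path $w=e_0e_1\ldots$, write
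\[S(w)=\sum_jd(e_j)\rho^j,\qquad w[i,j)=e_i\ldots e_{j-1}.\]
Let $A_n$ be the set of sums $S(w)$ over all paths of length $n$, with $A_0=\{0\}$. Let $L_n\subset A_n$ consist of the sums over loops at the base vertex. Since $A_{n+m}\subset A_n+\rho^nA_m$, the limit
\[h=\lim_{n\to\infty}\frac1n\log\#A_n=\inf_{n\ge1}\frac1n\log\#A_n\]
exists. A path becomes a loop after its first and last $\ell_0$ edges are changed, so
\begin{equation}\label{eqLoops}
A_n\text{ is covered by }O(1)\text{ translates of }L_n\qquad(n\ge2\ell_0).
\end{equation}

A lattice IFS gives a system as follows. Write $|r_i|=\rho_0^{k_i}$ with $k_i\in\N$. Take a base vertex $+1$ and, if some $r_i$ is negative, a vertex $-1$. For each such vertex $\epsilon$ and each $i$, add a chain of $k_i$ edges from $\epsilon$ to $\epsilon\operatorname{sgn}r_i$, labelled $\epsilon a_i,0,\ldots,0$. This graph is strongly connected; let $p$ be its period. Keep the cyclic class of the base vertex, use the paths of length $p$ as edges, label them by their sums in base $\rho_0$, and put $\rho=\rho_0^p$. We call the result \emph{the system of $\Phi$}. The set $E$ consists of the sums over infinite paths from the base vertex. Each $b\in L_n$ gives a composition $x\mapsto\rho^nx+b$ of maps in $\Phi$. In particular,
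\begin{equation}\label{eqSystem}
\rho\in\Gamma,\qquad L_n+\rho^nE\subset E,\qquad E\text{ lies within }O(\rho^n)\text{ of }A_n.
\end{equation}

Call a system \emph{algebraic} if $\rho$ is algebraic and the labels are algebraic integers. Exact coincidences between sums can always be studied in such a system.

\begin{lem}\label{lemModel}
For every system there is an algebraic system on the same graph for which the relation
\[S(w_1)-S(w_2)=S(w_3)-S(w_4)\]
holds for exactly the same quadruples of paths of equal length. In particular, $h$ is unchanged. If $h<\lambda$, the new system can be chosen to satisfy this too.
\end{lem}

\begin{proof}
Choose $\xi_1,\ldots,\xi_k$, linearly independent over $\Q(\rho)$, such that each label has the form $d=\sum_iP_{d,i}(\rho)\xi_i$ with $P_{d,i}\in\Z[z]$. The relation says that $\rho$ is a root of $k$ integer polynomials, whose coefficients are bounded independently of the paths. If $\rho$ is algebraic, keep it. Otherwise replace it by $1/q$, where the integer $q$ exceeds both this bound and $e^h$. Then $1/q$, like $\rho$, is a root of such a polynomial only if the polynomial is zero. Finally, replace the $\xi_i$ by real algebraic numbers that are linearly independent over $\Q(\rho)$ for the new $\rho$, and multiply all labels by a suitable positive integer.
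\end{proof}

For an algebraic system we use the conjugates of $\rho$, in the tradition of Garsia \cite{Garsia}; see also \cite{BF}. Let $K\subset\R$ be a number field containing $\rho$ and $D$. For each place $v$ of $K$, let $|\cdot|_v$ extend the standard absolute value of $\Q$ below $v$. Embed $K$ diagonally in the finite product $\prod_{|\rho|_v<1}K_v$, and put
\[\|x\|_n=\max_{|\rho|_v<1}|\rho^{-n}x|_v.\]
Then $\|x\|_n\ge\rho^{-n}|x|$, and $\|x\|_n\le\rho_*\|x\|_{n+1}$ for some constant $\rho_*<1$. Fix $R$ such that $\|\sum_{j<n}d_j\rho^j\|_0\le R$ for all $n$ and all $d_j\in D$.

Partition each archimedean factor by a grid of side $1/2$, and each other factor into cosets of its valuation ring. Let $\cQ_0$ be the product partition and $\cQ_n=\rho^n\cQ_0$. Measured by $\|\cdot\|_n$, the cells of $\cQ_n$ have diameter at most $1$, and a set of bounded diameter meets $O(1)$ of them. Define
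\[\Omega_n=\bigcup_{k\le n}\{\rho^{-k}(a-a'):a,a'\in A_k,\ \|a-a'\|_k\le2R+1\}.\]
For finite paths $w,w'$ of length at least $j$, and $j\le n$, the definition of $R$ gives
\begin{equation}\label{eqPrefix}
\|S(w)-S(w')\|_j\le1\quad\Longrightarrow\quad S(w[0,j))-S(w'[0,j))\in\rho^j\Omega_n.
\end{equation}
We say that a finite set $B\subset\R$ is \emph{free in base $\varrho$} if $(b_j)\mapsto\sum_{j<k}b_j\varrho^j$ is injective on $B^k$ for every $k$.

\begin{lem}\label{lemOmega}
In an algebraic system the following hold.
\begin{enumerate}
\item[{\rm(i)}] There is $C$ such that, for $n\ge1$, we have $\#\Omega_n\le Cn^C$ and $|t|\ge C^{-1}n^{-C}$ for all $t\in\Omega_n\setminus\{0\}$.
\item[{\rm(ii)}] The set $A_n$ meets $O(e^{hn})$ cells of $\cQ_n$.
\item[{\rm(iii)}] The set $L_n$ has a subset of cardinality $e^{hn-o(n)}$ that is free in base $\rho^n$.
\end{enumerate}
\end{lem}

\begin{proof}
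An element $t\in\Omega_n$ has the form $\sum_{j=1}^k(d_j-d_j')\rho^{-j}$ with $k\le n$. At a place with $|\rho|_v\ge1$ we have $|t|_v=O(n)$, and $|t|_v\le1$ if $v$ is finite. At the other places $|t|_v\le2R+1$. Thus a fixed integer multiple of $t$ is an algebraic integer of $K$ whose conjugates are all $O(n)$. Counting such integers, and taking norms, gives (i).

Suppose that $A_n$ meets $N_n$ cells. A cell contains at most $\#\Omega_n$ points of $A_n$, so $N_n\ge e^{hn-o(n)}$. By \eqref{eqLoops}, for large $n$ there is $B\subset L_n$ with $N_n=O(\#B)$ and $\|b-b'\|_n>2R$ for distinct $b,b'\in B$. Looking at the first place where two strings differ shows that $B$ is free in base $\rho^n$. This proves (iii). Loops can be concatenated, so $(\#B)^k\le\#A_{kn}$ for all $k$. Hence $\#B\le e^{hn}$, which proves (ii).
\end{proof}

We use two dimension theorems for free digit sets.

\begin{thm}\label{thmQuoted}
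Let $0<\varrho<1$, let $B$ be free in base $\varrho$, and put $\sigma=\min\{1,\log\#B/\log(1/\varrho)\}$. Consider the IFS $\{\varrho x+b\}_{b\in B}$.
\begin{enumerate}
\item[{\rm(i)}] {\rm(\cite[Corollary 1.2]{KK}, \cite{OpenAI})} Its self-similar set has Hausdorff dimension $\sigma$.
\item[{\rm(ii)}] {\rm(\cite[Theorem 6.2]{Shmerkin})} If $\varrho$ and the elements of $B$ are algebraic, then the self-similar measure $\mu$ with equal weights satisfies $\mu(I)=O_\varepsilon(|I|^{\sigma-\varepsilon})$ for every $\varepsilon>0$ and all intervals $I$ of length at most $1$.
\end{enumerate}
\end{thm}

Part (ii) is stated in \cite{Shmerkin} under exponential separation, which is automatic for free systems with algebraic parameters \cite{Hochman}.

\begin{lem}\label{lemGrowth}
If $\Phi$ is lattice and $s<1$, then its system satisfies $h=s\lambda$. In particular, $0<h<\lambda$.
\end{lem}

\begin{proof}
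By \eqref{eqSystem}, $s\lambda\le h$. Lemma~\ref{lemModel} transfers Lemma~\ref{lemOmega}(iii) to the system of $\Phi$. The resulting free sets generate self-similar subsets of $E$. So Theorem~\ref{thmQuoted}(i) gives $s\ge\min\{1,h/\lambda\}$, and the claim follows from $s<1$.
\end{proof}

\begin{lem}\label{lemCluster}
In an algebraic system with $h<\lambda$, an interval of length $\rho^n$ contains at most $e^{o(n)}$ points of $A_n$, uniformly in the interval.
\end{lem}

\begin{proof}
Fix $k$ so large that $\#A_k<\rho^{-k}$ and $\rho^k<1/2$. Colour $A_k$ greedily with $\#\Omega_k$ colours so that distinct points of one colour never differ by an element of $\rho^k\Omega_k$. Let $\chi(a)$ be the colour of $a$. Choose real algebraic numbers $\tau_i$, one for each colour, which together with $1$ are linearly independent over $K$.

We claim that $B=\{a+\tau_{\chi(a)}:a\in A_k\}$ is free in base $\rho^k$. Suppose that two strings $(a_j)$, $(a_j')$ give the same sum. Comparing the coefficients of the $\tau_i$, and using $\rho^k<1/2$, we get $\chi(a_j)=\chi(a_j')$ for all $j$. Hence $\sum_j(a_j-a_j')\rho^{kj}=0$. At the first $j$ with $a_j\ne a_j'$ we would have $\|a_j-a_j'\|_k\le2R$, against the choice of the colouring.

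By Theorem~\ref{thmQuoted}(ii), at most $e^{o(u)}$ strings in $B^u$ have their sum in a given interval of length $O(\rho^{ku})$. Once the sequence of colours is fixed, the $\tau_i$ only translate the sum. So such an interval contains at most $(\#\Omega_k)^ue^{o(u)}$ points of $A_{ku}$. Taking $u=\lfloor n/k\rfloor$, we see that the exponential growth rate in question is at most $k^{-1}\log\#\Omega_k$. This tends to $0$ as $k\to\infty$.
\end{proof}

We now fix the notation for entropy. Our random variables take finitely many values, and $H$ is Shannon entropy. Put $[x]_n=\rho^n\lfloor\rho^{-n}x\rfloor$, $H_n(X)=H([X]_n)$ and $H_n(X|\xi)=H([X]_n|\xi)$. Up to errors $O(1)$, the quantity $H_n(X)$ is increasing in $n$ and subadditive in $X$. It changes by $O(1)$ if $X$ is translated, perturbed by $O(\rho^n)$, or multiplied by a number bounded away from $0$ and $\infty$. If $Z$ is bounded, then
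\begin{equation}\label{eqIncrement}
H_{j+n}(P+\rho^jZ)-H_j(P+\rho^jZ)\ge H_n(Z|P)-O(1).
\end{equation}
Indeed, with $X=P+\rho^jZ$, the left side is $H_{j+n}(X|[X]_j)+O(1)$, and $P$ determines $[X]_j$ up to $O(1)$ choices.

Statements with $o(\cdot)$ refer to arbitrary sequences of the objects involved, with the index suppressed. They are therefore equivalent to uniform statements with $\varepsilon$ and $\delta$. A sequence of random variables $Y\in A_n$, $n\to\infty$, is \emph{full} if $H(Y)=hn+o(n)$. We consider the following property of a system:
\begin{equation}\tag{V}\label{V}
h<\lambda,\text{ and every full sequence satisfies }H_n(Y)=hn+o(n).
\end{equation}
Algebraic systems with $h<\lambda$ have this property by Lemma~\ref{lemCluster}. The system of $\Phi$ will be shown to have it in Section~\ref{S5}. Every law on $A_n$ has entropy at most $hn+o(n)$, so Markov's inequality gives a conditional form of \eqref{V}: if $H(Y|\xi)=hn+o(n)$, then $H_n(Y|\xi)=hn+o(n)$.

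We need Shmerkin's inverse theorem, for the $L^2$ norm and uniform measures.

\begin{thm}[{\cite[Theorem 2.1]{Shmerkin}}]\label{thmInverse}
Given $\theta>0$ and $u_0\in\N$, there are an integer $u\ge u_0$ and $\varepsilon>0$ such that the following holds for all large multiples $k$ of $u$. Let $X,T\subset2^{-k}\Z\cap[0,1)$ be non-empty. Suppose that $x+t=x'+t'$ has at least $2^{-\varepsilon k}\#X(\#T)^2$ solutions with $x,x'\in X$ and $t,t'\in T$. Then there are $X'\subset X$ and $\mathcal S\subset\{0,\ldots,k/u-1\}$ with
\[\#X'\ge2^{-\theta k}\#X,\qquad u\,\#\mathcal S\ge\log_2\#T-\theta k,\]
and a translate $X''$ of $X'$ modulo $1$, with this property. For $i\in\mathcal S$, each dyadic interval of length $2^{-iu}$ meeting $X''$ has at least $2^{(1-\theta)u}$ dyadic subintervals of length $2^{-(i+1)u}$ meeting $X''$.
\end{thm}

For finite sets $X,T\subset\R$, let $\cE_m(X,T)$ count the quadruples $(x,x',t,t')\in X^2\times T^2$ with $|x+t-x'-t'|\le\rho^m$. The next lemma is modelled on the flattening theorem \cite[Theorem 5.1]{Shmerkin}.

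\begin{lem}\label{lemEnergy}
Assume \eqref{V}, and let $m\to\infty$. Let $X\subset A_m$ and $T\subset\R$ be non-empty $\rho^m$-separated sets, with $T$ of bounded diameter. If $\cE_m(X,T)\ge e^{hm-o(m)}(\#T)^2$, then $\#T=e^{o(m)}$.
\end{lem}

\begin{proof}
Suppose that $\#T\ge e^{\sigma m}$ along a subsequence, with $\sigma>0$ fixed. Since $\cE_m(X,T)\le3\#X(\#T)^2$, we have $\#X=e^{hm+o(m)}$.

Fix $\theta$ and $u_0$, and take $u$ from Theorem~\ref{thmInverse}. Move $X$ and $T$ into $[0,1)$ by translations and one fixed dilation. Round them injectively to $2^{-k}\Z$, where $u$ divides $k$ and $k\log2=\lambda m+O(u)$. The quadruples counted by $\cE_m$ become solutions of $x+t-x'-t'=z$ for $O_u(1)$ values of $z$. By the Cauchy--Schwarz inequality, $z=0$ has the most solutions. So Theorem~\ref{thmInverse} applies for large $m$.

Now let $\theta\to0$ and $u_0\to\infty$ sufficiently slowly, and choose integers $j_i$ with $\rho^{j_i}\asymp2^{-iu}$. Let $x$ be uniform on the subset of $X$ given by the theorem. After adjusting the last $O(1)$ of the $j_i$, we obtain a partition of $[0,m)$ into blocks $[j_i,j_{i+1})$, whose lengths $n_i$ tend to infinity uniformly. Moreover, $H(x)=hm+o(m)$, and
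\[b_i:=H_{j_{i+1}}(x)-H_{j_i}(x)\ge(\lambda-o(1))n_i\]
on a family of blocks of total length at least $\sigma m/\lambda-o(m)$.

Write $x=S(\omega)$, $P_i=S(\omega[0,j_i))$ and $Y_i=S(\omega[j_i,j_{i+1}))$. Then $\sum_iH(Y_i|P_i)\ge H(x)$, and each term is at most $(h+o(1))n_i$. Hence $H(Y_i|P_i)=(h+o(1))n_i$ outside blocks of total length $o(m)$. For these $i$, \eqref{V} and \eqref{eqIncrement} give $b_i\ge(h-o(1))n_i$. Also $b_i\ge-O(1)$ for every $i$. Summing, we get
\[H_m(x)\ge hm+(\lambda-h)\sigma m/\lambda-o(m),\]
which contradicts $H(x)=hm+o(m)$.
\end{proof}

The following form of the lemma requires no independence.

\begin{lem}\label{lemTranslate}
Assume \eqref{V}, and let $m\to\infty$. Let $P,Z,\xi$ be jointly distributed, with $P=O(1)$ and with $Z$ within $O(\rho^m)$ of $A_m$. If
\[H_m(Z|P,\xi)\ge hm-o(m)\qquad\text{and}\qquad H_m(P+Z|\xi)\le hm+o(m),\]
then $H_m(P|\xi)=o(m)$.
\end{lem}

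\begin{proof}
Given any value of $\xi$, we have $H_m(Z|P)\le\min\{\log\#A_m,H_m(P+Z)\}+O(1)$. By Markov's inequality, the hypotheses hold for the individual conditional laws outside an event of probability $o(1)$. So we may assume that $\xi$ is constant.

Let $X$ be a maximal $\rho^m$-separated subset of $A_m$. Replace $Z$ by a nearest point of $X$, and $P$ by $[P]_m$. The hypotheses still hold. Put $V=P+[Z]_m$. Let $\iota=-\log p(V)$ and $\iota'=-\log p(V|P)$, where $p$ denotes the mass function and the conditional mass function of $V$. Then $\EE e^{\iota'}\le\#X$ and $\EE e^{\iota'-\iota}\le1$. So the positive parts of $\iota'-\log\#X$ and $\iota'-\iota$ have mean at most $1$. By hypothesis, both variables have mean at least $-o(m)$, so both are $o(m)$ in $L^1$. Also $\log\#X=hm+o(m)$. Hence $\iota$ and $\iota'$ both equal $hm+o(m)$ on an event $\mathcal W$ of probability $1-o(1)$.

On $\mathcal W$, the variable $V$ takes values in a set $\mathcal V$ of size at most $e^{hm+o(m)}$. Let $T$ be the set of values $t$ with $\PP(\mathcal W|P=t)\ge1/2$. Then $\PP(P\in T)=1-o(1)$. For each $t\in T$, at least $e^{hm-o(m)}$ points $x\in X$ satisfy $t+[x]_m\in\mathcal V$. By the Cauchy--Schwarz inequality,
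\[\cE_m(X,T)\ge\frac{(e^{hm-o(m)}\#T)^2}{\#\mathcal V}\ge e^{hm-o(m)}(\#T)^2.\]
Lemma~\ref{lemEnergy} gives $\#T=e^{o(m)}$, and so $H(P)=o(m)$.
\end{proof}

\section{Coupling at maximal entropy}\label{S4}

This section is devoted to the following result.

\begin{prop}\label{propCoupling}
In a system with $h<\lambda$, any two full sequences $X,X'\in A_N$ can be coupled so that $H(X-X')=o(N)$.
\end{prop}

Without exact overlaps one could use Marton's sequential coupling \cite{Marton} directly. In general, joining two paths loses entropy. We show that the loss is $o(\log n)$, whereas the position of the junction carries entropy $\log n$. So the junction cannot be located from the sum, and this yields the coupling. The comparison is in the spirit of Thouless's argument for Ising chains \cite{Thouless}. Sublogarithmic errors play a similar role in \cite{JOP,Pavlov}.

The proposition concerns only exact relations between sums. By Lemma~\ref{lemModel}, we may and do assume throughout this section that the system is algebraic. In particular, \eqref{V} holds.

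\begin{lem}\label{lemMoment}
Let $\Sigma_n=\sum_{Q\in\cQ_n}(\#(A_n\cap Q))^2$ and $\psi(N)=1+\max_{0\le n\le N}(\log\Sigma_n-hn)$. Then $\psi(N)=o(\log N)$.
\end{lem}

\begin{proof}
For $n\le N$ and $Q\in\cQ_n$, put $T_Q=\rho^{-n}(A_n\cap Q)\subset\R$. These sets have diameter at most $1$. By Lemma~\ref{lemOmega}(i), they are all $\rho^m$-separated for some $m=m(N)\asymp\log N$. By Lemma~\ref{lemCluster}, we can split $A_m$ into $e^{o(m)}$ sets $X$, each $\rho^m$-separated.

If $a\in A_n$, $b\in A_m$, and $a+\rho^nb$ lies in a given cell of $\cQ_{n+m}$, then $a$ lies in one of $O(1)$ cells of $\cQ_n$. Hence the Cauchy--Schwarz inequality gives
\[\Sigma_{n+m}\le e^{o(m)}\sum_X\sum_{Q\in\cQ_n}\cE_m(X,T_Q).\]
Fix $\sigma>0$. By Lemma~\ref{lemEnergy}, there is $\theta>0$ such that, for large $N$, the terms with $\#T_Q\ge e^{\sigma m}$ are at most $e^{(h-\theta)m}(\#T_Q)^2$. Every other term is at most $3e^{2\sigma m}\#A_m$, and by Lemma~\ref{lemOmega}(ii) only $O(e^{hn})$ cells contribute. So $z_n=e^{-hn}\Sigma_n$ satisfies
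\[z_{n+m}\le\tfrac12z_n+e^{3\sigma m}\qquad(0\le n\le N)\]
when $N$ is large. For $n<m$ we have $z_n\le e^{-hn}\#A_n\,\#\Omega_m\le e^{o(m)}$. By induction, $z_n\le2e^{3\sigma m}$ for all $n\le N$. Since $\sigma$ is arbitrary, the lemma follows.
\end{proof}

Let $Y\in A_c$ be random, and let $\cQ_c(Y)$ be its cell. By Jensen's inequality,
\[H(\cQ_c(Y))+2H(Y|\cQ_c(Y))\le\log\Sigma_c.\]
Also $\#A_c\le\Sigma_c$. Thus, for $c\le n$,
\begin{equation}\label{eqMoment}
hc\le\log\#A_c\le hc+\psi(n),\qquad H(\cQ_c(Y))\ge2H(Y)-hc-\psi(n).
\end{equation}

\begin{lem}\label{lemSplice}
Fix an integer $q\ge4$, and let $n=q^{2k}$ with $k\to\infty$. There are sets $T_n\subset\R$ with
\[\log\#T_n\le\frac{20n}{q}\log\#D+o(n)\]
such that any $Y,Y'\in A_n$ with entropies at least $hn-o(\log n)$ can be coupled so that $\PP(Y-Y'\notin T_n)=o(1)$.
\end{lem}

\begin{proof}
Write $Y=S(\omega)$ for a random path $\omega$ of length $n$. Let $\omega^*$ be an independent random path of length $n$, with a law fixed in advance, such that $S(\omega^*)$ is uniform on $A_n$. We will couple $Y$ with a sum of independent blocks of $\omega^*$.

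\emph{Step 1: splicing.} For $0\le c\le n-\ell_0$, form the path that follows $\omega[0,c)$, then a connecting path of length $\ell_0$, and then $\omega^*[c+\ell_0,n)$. Let $W_c\in A_n$ be its sum. For $n-\ell_0<c<n$, put $W_c=Y$.

For $c\le n-\ell_0$, let $Y_c=S(\omega[0,c))$ and $Z_c=S(\omega^*[c+\ell_0,n))$. By \eqref{eqMoment}, uniformly in $c$,
\begin{align*}
H(Y_c)&\ge H(Y)-\log\#A_{n-c}\ge hc-o(\log n),\\
H(Z_c)&\ge\log\#A_n-\log\#A_{c+\ell_0}\ge h(n-c)-o(\log n).
\end{align*}
The variables $Y_c$ and $Z_c$ are independent, the connecting path has $O(1)$ possible values, and $W_c$ determines $\cQ_c(Y_c)$ up to $O(1)$ choices. Using \eqref{eqMoment} again, we get
\[H(W_c)\ge H(\cQ_c(Y_c))+H(Z_c)-O(1)\ge hn-o(\log n).\]
The last bound also holds for $c>n-\ell_0$.

\emph{Step 2: choice of a scale.} Let $\mathbf c$ be uniform on $\{0,\ldots,n-1\}$ and independent of the paths. The mutual information between $\mathbf c$ and $W_{\mathbf c}$ is at most $\log\#A_n-\min_cH(W_c)=o(k)$. Apply the chain rule to the base $q$ digits of $\mathbf c$, starting from the most significant. One of the $k$ leading digits has mutual information $o(1)$ with $W_{\mathbf c}$, given the preceding digits. By adding the two sums, we can choose the same digit for $Y$ and for $Y'$.

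Let $\ell\ge\sqrt n$ be the place value of this digit. Put $\beta=n/(q\ell)$ and $c_b=bq\ell$ for $0\le b\le\beta$. For $b<\beta$, consider the two laws of $W_{\mathbf c}$ given $\mathbf c\in[c_b,c_b+\ell)$ and given $\mathbf c\in[c_{b+1}-\ell,c_{b+1})$. Let $\tau_b$ be their total variation distance. Since $q$ is fixed, Pinsker's inequality gives
\begin{equation}\label{eqTau}
\frac1\beta\sum_{b<\beta}\tau_b=o(1).
\end{equation}

\emph{Step 3: reading the past from the sum.} Let $1\le b\le\beta$. If $c\ge c_b-\ell$, then $\|W_c-Y\|_{c_b-2\ell}\le2R\rho_*^\ell$. Averaging over translations of the archimedean grids, we find a translate $\mathcal P_b$ of $\cQ_{c_b-2\ell}$ such that, with probability $1-O(\rho_*^\ell)$, all these $W_c$ lie in the same cell as $Y$. Define $F_b(x)=(\mathcal P_1(x),\ldots,\mathcal P_b(x))$, with $F_0$ constant. As $\beta\rho_*^\ell\to0$, with probability $1-o(1)$ we have
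\begin{equation}\label{eqPast}
F_b(W_c)=F_b(Y)\qquad\text{for all }b\text{ and all }c\ge c_b-\ell.
\end{equation}

\emph{Step 4: one block.} Fix $b<\beta$. Let $\Theta$ be a value of $F_{b+1}$, and let $w$ be a path indexed by $[c_b,c_{b+1})$. Call them \emph{compatible} if some path $w'$ of length $n$ has $F_{b+1}(S(w'))=\Theta$ and agrees with $w$ on $[c_b+2\ell,c_{b+1})$.

Take $\mathbf c$ uniform in $[c_b,c_b+\ell)$, and consider the pair
\[(\Theta,w)=\big(F_{b+1}(W_{\mathbf c}),\ \omega^*[c_b,c_{b+1})\big).\]
Once $\ell\ge\ell_0$, the spliced path shows that this pair is compatible. By \eqref{eqPast} for $b+1$ and the definition of $\tau_b$, the law of $\Theta$ is within $\tau_b+o(1)$ of the law of $F_{b+1}(Y)$. Change $\Theta$ on an event of at most this probability to make the two laws equal.

Let $\Theta^-$ consist of the first $b$ entries of $\Theta$. By \eqref{eqPast}, $\Theta^-=F_b(Y)$ outside an event of probability $\tau_b+o(1)$, and $F_b(Y)$ is independent of $w$. So the law of $(\Theta^-,w)$ is within $\tau_b+o(1)$ of the product of its marginals. By a maximal coupling given $\Theta^-$, we may change $w$ on an event of at most this probability so that it keeps its law and becomes independent of $\Theta^-$. Let $\pi_b$ be the resulting law of $(\Theta,w)$. Under $\pi_b$, the pair is compatible with probability at least $1-2\tau_b-o(1)$, uniformly in $b$.

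\emph{Step 5: all blocks.} Given $\omega$, draw $w_0,\ldots,w_{\beta-1}$ independently, where $w_b$ has the law of $w$ under $\pi_b$ conditioned on $\Theta=F_{b+1}(Y)$. Then $w_b$ is independent of $F_b(Y)$. Given $F_b(Y)$, it is also independent of $(w_0,\ldots,w_{b-1})$. So the $w_b$ are independent, and the law of
\[V=\sum_{b<\beta}\rho^{c_b}S(w_b)\]
depends only on $n$ and $\ell$.

Call $b$ good if $F_{b+1}(Y)$ and $w_b$ are compatible. By \eqref{eqTau}, with probability $1-o(1)$ all but at most $\beta/q$ indices are good. If $b$ is good, with witness $w'$, then $\|S(\omega)-S(w')\|_{c_{b+1}-2\ell}\le1$. Apply \eqref{eqPrefix} at $j=c_b$ and at $j=c_{b+1}-2\ell$, and allow arbitrary labels in the first and last $2\ell$ positions of the block. This confines $S(\omega[c_b,c_{b+1}))-S(w_b)$ to a fixed set of size at most $(\#\Omega_n)^2(\#D)^{8\ell}$. Therefore, with probability $1-o(1)$, the difference $Y-V$ lies in a set $T_{n,\ell}$, not depending on the law of $Y$, with
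\[\#T_{n,\ell}\le2^\beta\big((\#\Omega_n)^2(\#D)^{8\ell}\big)^\beta(\#D)^{2n/q}=(\#D)^{10n/q}e^{o(n)}.\]
Here we used $\beta\le\sqrt n$. Do the same for $Y'$, and glue the two couplings along $V$. The lemma follows with $T_n=\bigcup_\ell(T_{n,\ell}-T_{n,\ell})$, the union being over the $k$ possible values of $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCoupling}]
Fix $q\ge4$, and put $\Delta(n)=\sqrt{\psi(n)\log n}=o(\log n)$. By Lemmas~\ref{lemMoment} and~\ref{lemSplice}, we can fix $n\ge q$ such that $2\psi(n)/\Delta(n)\le1/q$, $\log\#T_n=O(n/q)$, and the following holds. Every law on $A_n$ with entropy at least $\log\#A_n-\Delta(n)$ can be coupled with the uniform law so that the difference lies in $T_n$ with probability at least $1-1/q$.

Write $X=S(\omega)$, and let $Y_i=S(\omega[in,(i+1)n))$ for $0\le i<\lfloor N/n\rfloor$. Since $X$ is full, the average over $i$ of $\log\#A_n-H(Y_i|Y_0,\ldots,Y_{i-1})$ is at most $2\psi(n)$ for large $N$. By Markov's inequality, the conditional law of $Y_i$ misses the above entropy bound with probability at most $1/q$, on average over $i$. Couple each conditional law in turn with a uniform variable $U_i$. Then the $U_i$ are independent, and the average of $\PP(Y_i-U_i\notin T_n)$ is at most $2/q$. Moreover,
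\[H(Y_i-U_i)\le\log2+\log\#T_n+2n\,\PP(Y_i-U_i\notin T_n)\log\#D.\]
Hence $H(X-\sum_i\rho^{in}U_i)=O(N/q)$ for large $N$, with a constant independent of $q$. The same holds for $X'$. Glue the two couplings along $(U_i)$, and let $q\to\infty$ slowly.
\end{proof}

\section{Proofs of Theorem~\ref{thmMain} and Corollary~\ref{corMain}}\label{S5}

Now let $\Phi$ be lattice with $s<1$. We work in the system of $\Phi$, for which $h=s\lambda<\lambda$ by Lemma~\ref{lemGrowth}.

We first check \eqref{V}. By \eqref{eqSystem} and $\hd E=h/\lambda$, the set $A_n$ has a $\rho^n$-separated subset of size $e^{hn-o(n)}$. Let $Y'$ be uniform on it. If $Y\in A_n$ is full, then Proposition~\ref{propCoupling} gives a coupling under which
\[H_n(Y)\ge H_n(Y')-H(Y-Y')-O(1)=hn-o(n).\]
So \eqref{V} holds, and Lemma~\ref{lemTranslate} is available.

\begin{lem}\label{lemLocal}
Fix $J\in\N$. Consider any sequence of pairs $(\gamma,m)$ with $\rho\le|\gamma|\le1/\rho$, $\kappa(\gamma)\to s$ and $m\to\infty$. There are jointly distributed $U,U'$, each uniform on $A_m$, such that $H_{Jm}(U'-\gamma U)=o(m)$.
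\end{lem}

\begin{proof}
Put $M=Jm$. By the definition of $\kappa$, we can choose $N$ with $N/M\to\infty$ and a $(\gamma,\rho^M,\rho^N)$-matching $\Pi$ with $\#\Pi=e^{hN+o(N)}$. Let $(x,y)$ be uniform on $\Pi$. Then $H_N(x)$ and $H_N(y)$ both equal $hN+o(N)$. Choose infinite paths coding $x$ and $y$, and cut them at time $j$ to write
\[x=P_j+\rho^jx_j,\qquad y=P_j'+\rho^jy_j,\qquad P_j,P_j'\in A_j.\]
Let $Y_{j,n}=\rho^{-j}(P_{j+n}-P_j)\in A_n$, and define $Y_{j,n}'$ likewise. Put $t_j=y_j-\gamma x_j$. We say that an estimate holds for \emph{most} $j$ if it holds uniformly for all but $o(N)$ values $j\in[0,N)$. Our goal is to show that $H_M(t_j)=o(M)$ for most $j$.

Let $n\in\{m,M\}$. We have $H(Y_{j,n}|P_j)\ge H(P_{j+n})-H(P_j)$. Also $H(P_j)\ge H_N(x)-O(1)$ for $j\ge N$, and $H(P_j)=O(n)$ for $j<n$. Telescoping shows that the average of $H(Y_{j,n}|P_j)$ over $j<N$ is at least $hn-o(n)$. Each term is at most $\log\#A_n$. So for most $j$,
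\begin{equation}\label{eqBlocks}
H(Y_{j,m})=hm+o(m),\qquad H_M(x_j|P_j)=hM+o(M),
\end{equation}
where the second estimate uses \eqref{V}. Next, the average of $H_{j+M}(x)-H_j(x)$ is at most $M\log\#\Pi/N=hM+o(M)$. These differences are always at least $-O(1)$. For most $j$ they are at least $hM-o(M)$, by \eqref{eqIncrement} and \eqref{eqBlocks}. Hence for most $j$,
\begin{equation}\label{eqVisible}
H_{j+M}(x)-H_j(x)=hM+o(M).
\end{equation}
The analogues of \eqref{eqBlocks} and \eqref{eqVisible} hold for $y$.

Let $\xi_j=([x]_j,[y]_j)$, $p_j=\rho^{-j}(P_j-[x]_j)$ and $p_j'=\rho^{-j}(P_j'-[y]_j)$. The variables $p_j,p_j'$ are bounded. Since $\Pi$ is the graph of a uniformly bi-Lipschitz map, each of $P_j$ and $P_j'$ determines $\xi_j$ up to $O(1)$ choices. So for most $j$, \eqref{eqBlocks} and \eqref{eqVisible} give
\[H_M(x_j|p_j,\xi_j)\ge hM-o(M),\qquad H_M(p_j+x_j|\xi_j)\le hM+o(M),\]
and the same with $y_j,p_j'$. By Lemma~\ref{lemTranslate}, both $H_M(p_j|\xi_j)$ and $H_M(p_j'|\xi_j)$ are $o(M)$. Given $\xi_j$, the matching property confines
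\[t_j+p_j'-\gamma p_j=\rho^{-j}\big(y-[y]_j-\gamma(x-[x]_j)\big)\]
to an interval of length $\rho^M$. Hence $H_M(t_j|\xi_j)=o(M)$, and so
\[H_M(y_j|[t_j]_M)\ge H_M(y_j|\xi_j)-H_M(t_j|\xi_j)\ge hM-o(M).\]
On the other hand, $y_j-[t_j]_M=\gamma x_j+O(\rho^M)$, so $H_M(y_j-[t_j]_M)\le hM+o(M)$. Apply Lemma~\ref{lemTranslate} again, with $P=-[t_j]_M$, $Z=y_j$ and constant $\xi$. We obtain $H_M(t_j)=o(M)$ for most $j$.

Choose $j$ such that all these estimates hold at both $j$ and $j+m$. Then $Y_{j,m}$ and $Y_{j,m}'$ are full, and
\[H_M(Y_{j,m}'-\gamma Y_{j,m})=H_M(t_j-\rho^mt_{j+m})=o(m).\]
By Proposition~\ref{propCoupling}, we can adjoin uniform variables $U,U'$ such that $H(U-Y_{j,m})$ and $H(U'-Y_{j,m}')$ are $o(m)$. These satisfy the conclusion.
\end{proof}

The two variables in Lemma~\ref{lemLocal} have the same law, so these couplings can be composed.

\begin{lem}\label{lemProduct}
If $\gamma,\gamma'$ run through sequences in $\R^*$ with $\kappa(\gamma)\to s$ and $\kappa(\gamma')\to s$, then $\kappa(\gamma\gamma')\to s$.
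\end{lem}

\begin{proof}
Since $\rho\in\Gamma$, we may assume that $|\gamma|,|\gamma'|\in[\rho,1]$. Suppose that $\kappa(\gamma\gamma')<s-\varepsilon$ along a subsequence, with $\varepsilon>0$ fixed. For each term choose $\zeta\le1$, and then $m$, so that $m\to\infty$, $\log(1/\zeta)=o(m)$, and
\begin{equation}\label{eqFew}
\cM(\gamma\gamma',\zeta,\rho^m)\le e^{(h-\varepsilon\lambda)m}.
\end{equation}
Glue the couplings that Lemma~\ref{lemLocal} gives for $\gamma$ and $\gamma'$ with $J=1$. This yields uniform $U,U''\in A_m$ with $H_m(U''-\gamma\gamma'U)=o(m)$. By \eqref{V},
\[H_m\big(U\,\big|\,[U''-\gamma\gamma'U]_m\big)\ge hm-o(m).\]
So some strip $|y-\gamma\gamma'x-t|\le\rho^m$ contains $e^{hm-o(m)}$ points of $A_m\times A_m$ with first coordinates at least $\rho^m$ apart. By \eqref{eqLoops} and \eqref{eqSystem}, a fixed proportion of them lie in a single translate of $E\times E$. Now \eqref{eqThin} contradicts \eqref{eqFew}.
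\end{proof}

\begin{lem}\label{lemIsolated}
There is no sequence of numbers $\alpha\ne1$ with $\alpha\to1$ and $\kappa(\alpha)\to s$.
\end{lem}

\begin{proof}
We first construct some polynomials, by the pigeonhole argument familiar from the Prouhet--Tarry--Escott problem. Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients. Let $k$ be large. There are $2^{k^3}$ polynomials of degree less than $k^3$ with coefficients $0$ or $1$. Their first $k$ Taylor coefficients at $1$ take at most $(k^{3k}+1)^k<2^{k^3}$ joint values. Taking a difference, we find a non-zero $Q\in\Z[z]$ with a zero of exact order $p\ge k$ at $1$, and with $\|Q\|_1\le p^3$.

Put $J=p^2$, and $Q_{ip+l}(z)=Q(z)^i(z-1)^l$ for $0\le i,l<p$. For $0\le j<J$, the polynomial $Q_j$ vanishes at $1$ to exact order $j$. Moreover, $\Lambda:=\sum_j\|Q_j\|_1\le p^{3p+2}2^p$. Since $h>0$, we can fix $k$ so large that
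\begin{equation}\label{eqChoice}
\#D\cdot\log(2\Lambda+1)<hJ.
\end{equation}

Suppose that a sequence as in the statement exists. Define $m$ by $\rho^{m+1}<|\alpha-1|\le\rho^m$. Then $m\to\infty$ and $|Q_j(\alpha)|\asymp\rho^{jm}$. Use the coupling of Lemma~\ref{lemLocal} for $(\alpha,m)$ as the transition law of a stationary Markov chain on $A_m$. Take $J$ independent copies $(U_{j,l})_{l\ge0}$, $0\le j<J$, of this chain. Telescoping gives $H_{Jm}(U_{j,l}-\alpha^lU_{j,0})=o(m)$ for each fixed $l$. Write $Q_j(z)=\sum_lc_{j,l}z^l$, and put
\[V=\sum_{j<J}Q_j(\alpha)U_{j,0},\qquad V'=\sum_{j<J}\sum_lc_{j,l}U_{j,l}.\]
Then $H_{Jm}(V-V')=o(m)$. Every value of $V'$ has the form $\sum_{i<m}\rho^i\sum_{d\in D}n_{i,d}\,d$ with integers $|n_{i,d}|\le\Lambda$. Therefore
\[H_{Jm}(V)\le m\,\#D\cdot\log(2\Lambda+1)+o(m).\]

For a lower bound, write $V=P+\rho^{jm}Z$ with $P=\sum_{i<j}Q_i(\alpha)U_{i,0}$. The variable $Z$ is bounded. The $U_{i,0}$ are independent, so $H_m(Z|P)\ge H_m(U_{j,0})-O(1)$. By \eqref{eqIncrement} and \eqref{V},
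\[H_{(j+1)m}(V)-H_{jm}(V)\ge hm-o(m)\qquad(0\le j<J).\]
Thus $H_{Jm}(V)\ge hJm-o(m)$, which contradicts \eqref{eqChoice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $G=\{\gamma\in\R^*:\kappa(\gamma)=s\}$. By Lemma~\ref{lemKappa}, $G$ is closed and contains $\Gamma$. By Lemma~\ref{lemProduct}, applied to constant sequences, it is closed under multiplication. Its image in the compact group $\R^*/\rho^{\Z}$ is a closed subsemigroup, and hence a subgroup. So $G$ is a group. It is discrete by Lemma~\ref{lemIsolated}, so $\Gamma$ has finite index in it.

We claim that $\sup_{\gamma\notin G}\kappa(\gamma)<s$. Otherwise there are $\gamma_k\notin G$ with $\kappa(\gamma_k)\to s$. After multiplying by powers of $\rho$ and passing to a subsequence, we have $\gamma_k\to\gamma\in\R^*$. By upper semicontinuity $\gamma\in G$, and so $\kappa(\gamma^{-1})=s$. Lemma~\ref{lemProduct} gives $\kappa(\gamma_k/\gamma)\to s$. But $\gamma_k/\gamma\ne1$ and $\gamma_k/\gamma\to1$, contrary to Lemma~\ref{lemIsolated}.

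Put $\delta=s-\sup_{\gamma\notin G}\kappa(\gamma)$. Both (i) and (ii) now follow from Theorem~\ref{thmKappa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMain}]
The first assertion is Theorem~\ref{thmMain}(i) for affine maps. If $f(E)\subset E$, then $E\cap f^{-1}(E)=E$. Every neighbourhood of a point $x\in E$ contains a similar copy of $E$ lying in $E$. So \eqref{eqLocalBound} gives $\kappa(f'(x))=s$, that is, $f'(x)\in G$.
\end{proof}

\end{document}
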